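\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ff}{F_{\!f}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}{-3.5ex plus -1ex minus -.2ex}{-2.3ex plus -.2ex}{\normalfont\bfseries}}
\makeatother
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
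\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{irem}{Remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Degeneration of pole order spectral sequences]{A short proof of the degeneration\\of pole order spectral sequences for\\weighted homogeneous isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of M.~Saito's theorem that the pole order spectral sequence of a projective hypersurface with weighted homogeneous isolated singularities degenerates at $E_2$. Averaging over the circle action near a singular point makes a logarithmic cohomology class extend to a resolution, at the cost of one step of the filtration. Deligne's degeneration theorem then bounds the pole order of a primitive of an exact rational form. Adding $d$-th powers of new variables to the equation reduces every degree and every monodromy eigenvalue to this bound. The proof uses no duality, vanishing cycles or mixed Hodge modules. It also shows that the torsion part of the Jacobian ring injects into the $E_2$-term.
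\end{abstract}
\maketitle

\part*{Introduction}
\noindent
Let $f\in R:=\C[x_1,\dots,x_n]$ be a reduced homogeneous polynomial of degree $d$, where $n,d\ges3$. Write $Z\subset Y:=\PP^{n-1}$ for its zero locus and $\Ff:=f^{-1}(1)\subset\C^n$ for its Milnor fiber. Our hypotheses are these.
\begin{itemize}
\item[(IS)] The set $\Sigma:={\rm Sing}\,Z$ is finite.
\item[(WH)] At each $z\in\Sigma$ there are analytic local coordinates in which $Z$ is defined by a weighted homogeneous polynomial with positive weights.
\end{itemize}

Let $\Om^{\bullet}$ be the polynomial differential forms on $\C^n$, graded by $\deg x_i=\deg\dd x_i=1$. The (microlocal) {\it pole order spectral sequence} is that of the complex
\begin{equation}\label{1}
\bigl(\Om^{\bullet}[u,u^{-1}],\,D:=u\,\dd-\dd f{\wedge}\bigr),\quad\hbox{filtered by the}\ u^i\Om^{\bullet}[u]\quad(i\in\Z).
\end{equation}
Under (IS), its $E_1$-term consists of copies of the graded modules
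$$M:=H^n(\Om^{\bullet},\dd f\wedge),\qquad N:=H^{n-1}(\Om^{\bullet},\dd f\wedge)(-d),$$
and its first differential is the map $\dd^{(1)}:N_{k+d}\to M_k$ induced by $\dd$. Put $M^{(2)}:={\rm Coker}\,\dd^{(1)}$. Let $P$ be the pole order filtration on the monodromy eigenspaces $H^{n-1}(\Ff,\C)_{\lambda}$, see \eqref{1.2} below. Our aim is a simple proof of the main theorem of \cite{Sa2}, which answered \cite[Question 2]{DS2}.

\begin{ithm}[{\cite[Theorem 2]{Sa2}}]\label{T1}
If {\rm(IS)} and {\rm(WH)} hold, the pole order spectral sequence degenerates at $E_2$, and for every $k\in\Z$ there is a canonical isomorphism
\begin{equation}\label{2}
M^{(2)}_k\cong\Gr_P^pH^{n-1}(\Ff,\C)_{\lambda}\qquad\bigl(p=[n-\tfrac kd],\ \lambda=e^{-2\pi ik/d}\bigr).
\end{equation}
\end{ithm}

This is the result that allows one to compute roots of the Bernstein-Sato polynomial $b_f(s)$ from the Hilbert series of the Jacobian ring, see \cite{Sa2} and, more recently, \cite{JS}. It has a companion. Let $M'\subset M$ be the submodule of elements killed by a power of the ideal $(x_1,\dots,x_n)$.

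\begin{ithm}[{\cite[Theorem 3]{Sa2}}]\label{T2}
If {\rm(IS)} and {\rm(WH)} hold, then $M'\to M^{(2)}$ is injective.
\end{ithm}

The only earlier proof of Theorem~\ref{T1} that we know is Saito's. It is a dimension count resting on four results:
\begin{itemize}
\item a comparison of the self-duality of the Koszul complex with the local residue pairings \cite[Section 5]{Sa2};
\item exact sequences of vanishing cycles compatible with the Hodge filtration, obtained from mixed Hodge modules in three separate cases \cite[Sections 9--14]{Sa2};
\item a calculation of the local twisted de Rham complexes, together with the description of the Hodge filtration by Brieskorn lattices \cite[Sections 16--18]{Sa2};
\item a bound for ${\rm Ker}\,\dd^{(1)}$ taken from the proof of \cite[Theorem 5.3]{DS2}.
\end{itemize}
We use none of the four, and we count no dimensions. From Hodge theory we need only Deligne's $E_1$-degeneration, with constant coefficients.

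Consider the Brieskorn module and its torsion submodule
$$G=G_f:=\Om^n[u]/D\bigl(\Om^{n-1}[u]\bigr),\qquad T:=\{b\in G\mid u^jb=0\ \hbox{for some}\ j\}.$$
They are graded, with $\deg u=d$, and $G/uG=M$. Theorems~\ref{T1} and \ref{T2} are formal consequences of one statement, which we prove directly.

\begin{ithm}\label{T3}
Assume {\rm(IS)} and {\rm(WH)}. An element of $T$ whose image in $M$ lies in $M'$ is zero.
\end{ithm}

The proof has three steps. First, replacing $f$ by $f+x_{n+1}^d+\dots+x_{n+r}^d$, we may assume that the element has degree $qd$ with $2\les q\les n-1$. It is then an exact rational form on $Y$ with a pole of order at most $q$, and we must find a primitive with a pole of order at most $q-1$. Second, the obstruction to this is a hypercohomology class on $Y\setminus\Sigma$, where $Z$ is smooth. Averaging over the local circle actions shows that this class extends to a resolution. Third, the extension vanishes by Deligne's theorem.

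\begin{irem}\label{R1}
The tools are borrowed; what we believe to be new is their combination. Reduction of pole order by Bott vanishing is Griffiths' method for smooth hypersurfaces \cite{Gri}. The dictionary between rational forms and Brieskorn modules is in \cite[Ch.~6]{Di}, \cite{DS1}. Lemma~\ref{L2.1} is an easy case of the Thom-Sebastiani theorem, see \cite[Section 4]{BarS}, \cite[4.9]{DS2}, and also \cite[Proposition 7.4]{St}. Passing to weight zero in the \v Cech complex of a punctured polydisc comes from the proofs of logarithmic comparison theorems in \cite{CNM}, \cite{HM}. Contraction with a local Euler field is also how He and Wang \cite{HW} obtain the $E_2$-degeneration of the derived Hodge-to-de Rham spectral sequence of curves with quasihomogeneous singularities. Finally, strictness of the Hodge filtration is the global input in \cite{Sa2} as well, where it is applied to a different morphism.
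\end{irem}

For completeness we also prove the second main theorem of \cite{Sa2}, an application to plane curves. Put $\mu_k:=\dim M_k$ and $\nu_k:=\dim N_k$.

\begin{ithm}[{\cite[Theorem 4]{Sa2}}]\label{T4}
Let $n=3$ and $\nu_{d+3}=0$. Then $\mu_k>\nu_{k+d}$ for $3\les k\les d-1$. If {\rm(WH)} holds, then $b_f(-k/d)=0$ for these $k$.
\end{ithm}

Here the residue pairing and the Lefschetz property used in \cite{Sa2} are replaced by the vector product with a syzygy of minimal degree, a device of du Plessis and Wall \cite{dPW}.

Part~\ref{Pa1} contains two elementary lemmas on $G$ and the classical theorems that we quote. Part~\ref{Pa2} is the core of the paper and bounds the pole order of primitives. Theorems~\ref{T1}--\ref{T4} are deduced in Part~\ref{Pa3}.

\tableofcontents
\numberwithin{equation}{section}

\part{Preliminaries}\label{Pa1}
\noindent
This part relates $G$ to the Milnor fiber, describes the effect of adding a variable, and lists three classical facts.

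\section{Brieskorn modules}\label{S1}
In \cite[Sections 1--2]{Sa2} the complex \eqref{1} is written with $\partial_t=u^{-1}$ and differential $\dd-\partial_t\,\dd f\wedge$. Multiplying $j$-forms by $u^j$ identifies that filtered complex with ours.

Let $\iota$ be the contraction with $\frac1d\sum_ix_i\partial_{x_i}$. For $\eta\in\Om^j_k$ we have
\begin{equation}\label{1.1}
\dd\iota\eta+\iota\dd\eta=\tfrac kd\,\eta,\qquad\dd f\wedge\iota\eta+\iota(\dd f\wedge\eta)=f\eta.
\end{equation}
For $p,\lambda$ as in \eqref{2}, the space $H^{n-1}(\Ff,\C)_{\lambda}$ is the one on which pull-back by $x\mapsto e^{2\pi i/d}x$ acts as $\lambda^{-1}$. We use the standard description of its pole order filtration by global forms (see \cite[Ch.~6]{Di}, \cite[Section 1.8]{DS1}, \cite[(1.2.5)]{BatS}):
\begin{equation}\label{1.2}
P^pH^{n-1}(\Ff,\C)_{\lambda}=\bigl\{[\iota\om|_{\Ff}]\bigm|\om\in\Om^n_k\bigr\}.
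\end{equation}

\begin{lem}\label{L1.1}
{\rm(i)} For $\om\in\Om^n_k$ we have $[f\om]=\frac kd\,u[\om]$ in $G$. In particular $\Om^n_k\to G_k$ is surjective.

{\rm(ii)} With $\Gamma$ the Gamma function, the formula
$$\rho(u^j\om):=\Gamma(l/d)\,[\iota\om|_{\Ff}]\qquad(\om\in\Om^n_l,\ l>0,\ j\ges0)$$
defines a map $\rho:G\to H^{n-1}(\Ff,\C)$, and the kernel of $\rho$ on $G_k$ is $T_k$.
\end{lem}

\begin{proof}
By \eqref{1.1} we have $D\iota\om=\frac kd\,u\om-f\om$. Nonzero $n$-forms have positive degree, so (i) follows.

Let $\eta\in\Om^{n-1}_l$. By \eqref{1.1}, the forms $\iota(\dd f\wedge\eta)$ and $\eta$ agree on $\Ff$, and
$$\rho(D\eta)=\Gamma(l/d)\,\bigl[(\iota\dd\eta-\tfrac ld\,\eta)|_{\Ff}\bigr]=-\Gamma(l/d)\,[\dd\iota\eta|_{\Ff}]=0.$$
So $\rho$ is defined on $G$. It kills $T$, since $\rho(ub)=\rho(b)$.

Conversely, let $\om\in\Om^n_k$ with $\rho(\om)=0$. As $\Ff$ is smooth and affine, its cohomology is computed by algebraic forms \cite{Gro}. Hence $\iota\om|_{\Ff}=\dd\beta|_{\Ff}$ for some $\beta\in\Om^{n-2}$. Using the action of $x\mapsto e^{2\pi i/d}x$, we may discard the components of $\beta$ whose degree is not congruent to $k$ modulo $d$. Multiplying the others by powers of $f$, we may assume that $\beta$ is homogeneous of degree $k+jd$ with $j\ges0$. The homogeneous $n$-form $\dd f\wedge(f^j\iota\om-\dd\beta)$ vanishes at all points of $\Ff$, hence everywhere. Thus $f^{j+1}\om=\dd f\wedge\dd\beta=-D\dd\beta$, and $u^{j+1}[\om]=0$ by (i).
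\end{proof}

\section{Adding a variable}\label{S2}
Let $x$ be a new variable, and set $g:=f+x^d$. A subscript indicates the polynomial to which a module belongs.

\begin{lem}\label{L2.1}
The map $\om\mapsto\om\wedge\dd x$ induces a $\C[u]$-linear injection $G_f\to G_g$ of degree $1$, whose reduction modulo $u$ sends $M'_f$ into $M'_g$. If $f$ satisfies {\rm(IS)} and {\rm(WH)}, so does $g$.
\end{lem}

\begin{proof}
Identifying top forms with their coefficients, we have
$$G_f=R[u]\big/\textstyle\sum_i(u\partial_{x_i}-\partial_{x_i}f)R[u],$$
and similarly for $g$. Our map is induced by $R[u]\subset R[x,u]$. The polynomials $1,x,\dots,x^{d-2}$ and $(u\partial_x-d\,x^{d-1})x^j$ for $j\ges0$ form an $R[u]$-basis of $R[x,u]$, as their leading terms in $x$ show. Taking the coefficient of $1$ in this basis commutes with each $u\partial_{x_i}-\partial_{x_i}f$ and kills the image of $u\partial_x-d\,x^{d-1}$. It therefore induces a left inverse $G_g\to G_f$. The assertion about $M'$ holds because the Jacobian ideal of $g$ is generated by that of $f$ and $x^{d-1}$.

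The singular points of $\{g=0\}\subset\PP^n$ are the points of $\Sigma\subset\{x=0\}$. Near such a point an affine equation is $eh+x^d$, where $e$ is a unit and $h$ is weighted homogeneous in suitable coordinates on $Y$. Dividing by $e$ and taking $e^{-1/d}x$ as the last coordinate makes it weighted homogeneous.
\end{proof}

\section{Logarithmic complexes}\label{S3}
From now on sheaves are analytic. For a normal crossing divisor $W$ on a complex manifold $X$ of dimension $m$, and $p\ges0$, let $\F^p\subset\Om_X^{\bullet}(\log W)$ be the subcomplex of forms of degree at least $p$.

\smallskip\noindent
(A) If $X$ is projective, the natural map $\HH^j(X,\F^p)\to H^j(X\setminus W,\C)$ is injective for all $j,p$. This is Deligne's $E_1$-degeneration \cite[3.1.8 and 3.2.13]{De}.

\smallskip\noindent
(B) If $W$ is smooth, the inclusion of $\F^p$ into the complex
$$\Pc^p:=\bigl[\Om_X^p(W)\to\Om_X^{p+1}(2W)\to\cdots\to\Om_X^m((m{-}p{+}1)W)\bigr],$$
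placed in degrees $p,\dots,m$, is a quasi-isomorphism \cite[3.1.11]{De}. This is a local statement, proved by integration by parts.

\smallskip\noindent
(C) Let $\Sigma\subset\PP^m$ be finite and $l>0$. For $0\les j\les m-2$, restriction gives an isomorphism
$$H^j\bigl(\PP^m,\Om^i_{\PP^m}(l)\bigr)\cong H^j\bigl(\PP^m\setminus\Sigma,\Om^i_{\PP^m}(l)\bigr),$$
as it does for any vector bundle \cite{Sch}. These groups vanish for $1\les j\les m-2$ by Bott's theorem \cite{Bo}. For $j=0$ they consist of algebraic sections.

\part{Pole order of primitives}\label{Pa2}
\noindent
This part proves Theorem~\ref{T5.1}, from which Theorem~\ref{T3} will follow. We assume (IS) and (WH), and put $m:=n-1$, $Y^{\circ}:=Y\setminus\Sigma$, $U:=Y\setminus Z$.

\section{Averaging over the circle}\label{S4}
At each $z\in\Sigma$ fix coordinates $y_1,\dots,y_m$ in which $Z$ has a reduced equation $h$ that is weighted homogeneous for positive integer weights $w_i$. Set
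$$t\cdot y:=(t^{w_1}y_1,\dots,t^{w_m}y_m),\qquad a_i:=\textstyle\prod_{j\ne i}w_j,\qquad\|y\|:=\max_i|y_i|^{a_i},$$
so that $\|t\cdot y\|=|t|^{w_1\cdots w_m}\|y\|$. Let $\Delta_z:=\{\|y\|<\varepsilon\}$, with $\varepsilon$ small enough that these polydiscs are disjoint, and let $\Delta_z^*:=\Delta_z\setminus\{z\}$.

Let $\J\subset\OO_Y$ be the ideal sheaf with stalk $(y_1^{a_1},\dots,y_m^{a_m})$ at each $z\in\Sigma$, and equal to $\OO_Y$ elsewhere. It has finite colength, so it is algebraic. Blow up $\J$ and resolve singularities \cite{Hi}. As $Z\cap Y^{\circ}$ is smooth, we obtain a smooth projective variety $\Yt$ and a birational morphism $\pi:\Yt\to Y$ which is an isomorphism over $Y^{\circ}$, such that $\J\OO_{\Yt}$ is invertible and $\Zt:=\pi^{-1}(Z)_{\rm red}$ is a normal crossing divisor. We view $Y^{\circ}$ as an open subset of $\Yt$, put $\Dt_z:=\pi^{-1}(\Delta_z)$, and form the complexes $\F^p$ for $(\Yt,\Zt)$.

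\begin{prop}\label{P4.1}
For all $j,p\ges0$, every class in the image of
$$\HH^j(\Delta_z^*,\F^{p+1})\to\HH^j(\Delta_z^*,\F^p)$$
is the restriction of a class in $\HH^j(\Dt_z,\F^p)$.
\end{prop}

\begin{proof}
Cover $\Dt_z$ by the open sets $\widetilde V_i$ on which $y_i^{a_i}$ generates $\J\OO_{\Yt}$. Their traces $V_i=\{y_i\ne0\}$ on $\Delta^*_z$ form a Stein covering. So the \v Cech complex of $\{V_i\}$ computes the hypercohomology of $\F^p$ and of $\F^{p+1}$ on $\Delta_z^*$. For nonempty $I\subset\{1,\dots,m\}$, write $V_I$ and $\widetilde V_I$ for the intersections over $i\in I$.

The flow $\gamma_s(y):=e^{2\pi\sqrt{-1}s}\cdot y$ ($s\in{\mathbb R}$) preserves $Z$ and each $V_I$. It is generated by $v:=2\pi\sqrt{-1}\sum_iw_iy_i\partial_{y_i}$. Since $v(h)/h$ is constant, the contraction $\iota_v$ preserves logarithmic forms. For a logarithmic form $\alpha$ on $V_I$, set
$$\overline{\alpha}:=\int_0^1\gamma_s^*\alpha\,\dd s,\qquad\theta\alpha:=\int_0^1(1-s)\,\iota_v\gamma_s^*\alpha\,\dd s.$$
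Cartan's formula and integration by parts give
\begin{equation}\label{4.1}
\dd\theta\alpha+\theta\dd\alpha=\int_0^1(1-s)\,\frac{\partial}{\partial s}\gamma_s^*\alpha\,\dd s=\overline{\alpha}-\alpha.
\end{equation}
Both operators commute with restriction. Hence $\theta$, multiplied by $(-1)^a$ in \v Cech degree $a$, is a homotopy between averaging and the identity on the total \v Cech complex of $\F^0$. It lowers the degree of forms by one. So a cocycle $c$ with values in $\F^{p+1}$ is cohomologous {\it in} $\F^p$ to its average $\overline{c}$.

It is now enough to show that each $\overline{\alpha}$ extends to a logarithmic form on $\widetilde V_I$. Indeed, by density the extensions of the components of $\overline c$ then form a cocycle for the covering $\{\widetilde V_i\}$, and this defines the required class.

The sheaf of logarithmic $1$-forms on the Stein manifold $V_I$ is generated by $\dd h/h$ and the $\dd y_i=y_i\,(\dd y_i/y_i)$. So $\alpha=\sum_Jg_J\sigma_J$, where the $g_J$ are holomorphic on $V_I$ and the $\sigma_J$ are exterior products of $\dd h/h$ and the $\dd y_i/y_i$. The $\sigma_J$ are invariant under the flow, hence
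\begin{equation}\label{4.2}
\overline{\alpha}=\textstyle\sum_J\overline{g}_J\,\sigma_J.
\end{equation}
We have $\overline g_J(t\cdot y)=\overline g_J(y)$ for $|t|=1$, and therefore for $0<|t|\les1$ by the identity theorem. A point of $\widetilde V_I$ over $z$ has a neighborhood on which $\|y\|\les\varepsilon/2$ and $\|y\|\les C|y_i|^{a_i}$ for all $i\in I$, with some constant $C$. Any $y\ne0$ satisfying these inequalities is $t\cdot y'$, with $0<t\les1$ and $y'$ in the compact set
$$\bigl\{\,y'\bigm|\|y'\|=\varepsilon/2\les C|y'_i|^{a_i}\ \hbox{for all}\ i\in I\,\bigr\}\subset V_I.$$
Thus $\overline g_J$ is locally bounded on $\widetilde V_I$, and extends holomorphically by Riemann's theorem.

At a general point of a component of the divisor $\pi^{-1}(z)$, each of $h,y_1,\dots,y_m$ is a unit times a power of a local equation of that component. So \eqref{4.2} is logarithmic there. Hence $\overline\alpha$ is a section of the locally free sheaf $\Om^{\bullet}_{\Yt}(\log\Zt)$ outside an analytic subset of $\widetilde V_I$ of codimension at least two. It extends by Hartogs' theorem.
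\end{proof}

\section{Exact rational forms}\label{S5}
For $\Sigma=\emptyset$ the next statement is due to Griffiths \cite[Section 4]{Gri}.

\begin{thm}\label{T5.1}
Let $2\les q\les m$, and let $\varphi\in H^0(Y,\Om_Y^m(qZ))$ have zero class in $H^m(U,\C)$. Assume that near each $z\in\Sigma$ we can write
\begin{equation}\label{5.1}
\varphi=h^{-q}\,\dd h\wedge\eta\quad\hbox{with $\eta$ holomorphic.}
\end{equation}
Then $\varphi=\dd\psi$ for some $\psi\in H^0\bigl(Y,\Om_Y^{m-1}((q{-}1)Z)\bigr)$.
\end{thm}

\begin{proof}
Take $\varepsilon$ so small that \eqref{5.1} holds on each $\Delta_z$. Put $p:=m+1-q$, so that $1\les p\les m-1$. The complex $\Pc^p$ on $Y^{\circ}$ ends with $\Om_Y^{m-1}((q{-}1)Z)\to\Om_Y^m(qZ)$. By (B), the form $\varphi$ defines a class
$$c\in\HH^m(Y^{\circ},\Pc^p)=\HH^m(Y^{\circ},\F^p).$$
On $\Delta_z^*$ we have
$$(q-1)\varphi=h^{1-q}\dd\eta-\dd(h^{1-q}\eta).$$
The first term is a section of $\Pc^{p+1}$, and the second is a boundary in $\Pc^p$. So $c|_{\Delta_z^*}$ comes from $\HH^m(\Delta_z^*,\Pc^{p+1})=\HH^m(\Delta_z^*,\F^{p+1})$, and it extends to $\Dt_z$ by Proposition~\ref{P4.1}. By the Mayer-Vietoris sequence for $\Yt=Y^{\circ}\cup\bigsqcup_z\Dt_z$, the class $c$ is the restriction of some $\widetilde c\in\HH^m(\Yt,\F^p)$. The image of $\widetilde c$ in $H^m(U,\C)$ is $[\varphi]=0$. Hence $\widetilde c=0$ by (A), and so $c=0$.

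Now consider the spectral sequence
$$E_1^{i,j}=H^j\bigl(Y^{\circ},\Om_Y^i((i{-}p{+}1)Z)\bigr)\Longrightarrow\HH^{i+j}(Y^{\circ},\Pc^p)\qquad(p\les i\les m).$$
The equality $c=0$ says that $\varphi\in E_1^{m,0}$ has zero image in $E_{\infty}^{m,0}$. The differential arriving at $E_r^{m,0}$ starts from $E_r^{m-r,r-1}$, which is zero unless $m-r\ges p\ges1$. If $r\ges2$, this inequality gives $1\les r-1\les m-2$, and the group is zero by (C). Thus $\varphi$ is in the image of $E_1^{m-1,0}$. In other words, $\varphi=\dd\psi$ for a section $\psi$ of $\Om_Y^{m-1}((q{-}1)Z)$ over $Y^{\circ}$. It extends to $Y$ by (C).
\end{proof}

\begin{rem}\label{R5.1}
The condition $q\les m$ keeps the infinite dimensional group $H^{m-1}(Y^{\circ},\OO_Y(Z))$ out of the last step. Lemma~\ref{L2.1} lets us arrange this condition, and at the same time spares us twisted coefficients.
\end{rem}

\part{Proofs of the theorems}\label{Pa3}
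\noindent
This part translates Theorem~\ref{T5.1} into Theorem~\ref{T3} and draws the consequences.

\section{Proof of Theorem~\ref{T3}}\label{S6}
Since $T$ and $M'$ are graded, it suffices to treat $b\in T_k$ with image in $M'$. Applying Lemma~\ref{L2.1} $r$ times preserves the hypotheses and replaces $(n,k)$ by $(n+r,k+r)$. For large $r$ with $d\mid k+r$ we have $2\les(k+r)/d\les n+r-1$. By the injectivity in that lemma, we may therefore assume
$$k=qd\quad\hbox{with}\quad q\in\Z,\quad2\les q\les m=n-1.$$

By Lemma~\ref{L1.1}(i), $b$ is the class of a form $\om=a\,\dd x_1\wedge\dots\wedge\dd x_n\in\Om^n_{qd}$. The form $\iota\om/f^q$ has degree $0$ and is killed by $\iota$. It is thus the pull-back of some $\varphi\in H^0(Y,\Om^m_Y(qZ))$. We check the two hypotheses of Theorem~\ref{T5.1}.

The pull-back of $\varphi$ by the finite unramified covering $\Ff\to U$ is $\iota\om|_{\Ff}$, which is exact by Lemma~\ref{L1.1}(ii). Such a pull-back is injective on complex cohomology, so $[\varphi]=0$ in $H^m(U,\C)$.

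Let $z\in\Sigma$, lying say in the chart $x_n=1$. There $\varphi$ is a constant multiple of $af^{-q}\,\dd x_1\wedge\dots\wedge\dd x_m$. As the class of $\om$ lies in $M'$, some $x_n^ja$ belongs to the Jacobian ideal of $f$. By Euler's relation, on this chart $a$ lies in the ideal $(f,\partial_{x_1}f,\dots,\partial_{x_m}f)$. The stalk of this ideal at $z$ is independent of the coordinates and of the equation of $Z$. So it is $(h,\partial_{y_1}h,\dots,\partial_{y_m}h)$, and the generator $h$ can be dropped by weighted homogeneity. This gives \eqref{5.1}.

Let $\psi$ be given by Theorem~\ref{T5.1}. Its pull-back to $\C^n\setminus\{0\}$ is $\beta/f^{q-1}$ with $\beta\in\Om^{n-2}$, and
$$\iota\om/f^q=\dd\bigl(\beta/f^{q-1}\bigr).$$
Apply $\dd f\wedge$ and use $\dd f\wedge\iota\om=f\om$. We get $\om=\dd f\wedge\dd\beta=-D\dd\beta$, so $b=0$.\qed

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S7}
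The elements of $uT$ map to zero in $M$, so Theorem~\ref{T3} gives
\begin{equation}\label{7.1}
uT=0.
\end{equation}

By (IS) the Jacobian ideal has codimension at least $n-1$. Hence the Koszul complex $(\Om^{\bullet},\dd f\wedge)$ is exact in degrees less than $n-1$ \cite[Theorem 17.4]{Ei}, and only differentials starting in total degree $n-1$ can be nonzero. Up to a power of $u$, a class of this degree on the $r$-th page is represented by $\eta\in\Om^{n-1}[u]$ with $D\eta=u^r\om$, where $\om\in\Om^n[u]$. Then $[\om]\in T$, so $u\om=D\eta'$ for some $\eta'\in\Om^{n-1}[u]$ by \eqref{7.1}. If $r\ges2$, the cocycle $\eta-u^{r-1}\eta'$ is congruent to $\eta$ modulo $u$, and so it represents the same class. Thus the $r$-th differential vanishes for every $r\ges2$. This is the $E_2$-degeneration.

Next we show that
\begin{equation}\label{7.2}
{\rm Im}(T\to M)={\rm Im}\,\dd^{(1)}.
\end{equation}
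If $\eta\in\Om^{n-1}$ and $\dd f\wedge\eta=0$, then $u\,\dd\eta=D\eta$, so $[\dd\eta]\in T$. Conversely, let $\om\in\Om^n$ with $[\om]\in T$. By \eqref{7.1} we can write $u\om=D(\eta_0+u\eta_1+\cdots)$ with $\eta_i\in\Om^{n-1}$. Comparing coefficients gives $\dd f\wedge\eta_0=0$ and $\om=\dd\eta_0-\dd f\wedge\eta_1$. This proves \eqref{7.2}.

By \eqref{7.2} and Theorem~\ref{T3} we have $M'\cap{\rm Im}\,\dd^{(1)}=0$, which is Theorem~\ref{T2}. Finally, \eqref{1.2}, Lemma~\ref{L1.1} and \eqref{7.2} give
$$\Gr_P^pH^{n-1}(\Ff,\C)_{\lambda}=\rho(G_k)/\rho(uG_{k-d})\cong G_k/(uG_{k-d}+T_k)=M^{(2)}_k.$$
This is \eqref{2}, and Theorem~\ref{T1} is proved.\qed

\section{Proof of Theorem~\ref{T4}}\label{S8}
Let $S\subset R^3$ be the module of vectors orthogonal to the gradient $\nabla f$, graded by the degree of their entries. Put $r:=k-2\in[1,d-3]$. In these degrees $\nu_{k+d}=\dim S_r$ and $\mu_k=\dim R_{r-1}$.

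Take $\sigma\in S\setminus\{0\}$ of minimal degree $e$. Its entries have no common factor, and $e\ges2$ because $S_1=0$. The entries of $\nabla f$ have no common factor either, since $f$ is reduced. So for $\sigma'\in S_r$ the vector product $\sigma\times\sigma'$ equals $g\,\nabla f$ with $g\in R_{r+e+1-d}$, and $g=0$ only if $\sigma'\in R_{r-e}\,\sigma$. Hence
$$\dim S_r\les\dim R_a+\dim R_b\qquad(a:=r-e,\ \ b:=r+e+1-d).$$
If $a<0$, then $S_r=0$. If $b<0$, then $\dim S_r\les\dim R_{r-2}$. If $a,b\ges0$, then
$$\dim R_a+\dim R_b=\dim R_{a+b+1}-(a+1)(b+1),$$
and $a+b+1=2r+2-d\les r-1$. In each case $\dim S_r<\dim R_{r-1}$, that is, $\nu_{k+d}<\mu_k$.

In particular $M_k^{(2)}\ne0$. Under (WH), Theorem~\ref{T1} then gives $\Gr_P^pH^2(\Ff,\C)_{\lambda}\ne0$ for $p,\lambda$ as in \eqref{2}. By \cite[Theorem 2]{Sa1}, the non-vanishing of this graded piece implies $b_f(-k/d)=0$.\qed

\end{document}
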